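\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definitions}{Definitions}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Pspec}{P.spec}
\DeclareMathOperator{\Pprim}{P.prim}
\newcommand{\GPspec}{G\text{-}\!\Pspec}

\begin{document}

\title[The Poisson Dixmier--Moeglin equivalence]
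{The Poisson Dixmier--Moeglin equivalence\\ under actions of Poisson algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Poisson action of a connected Poisson algebraic group $G$ on an affine
Poisson algebra $R$, or on a Poisson scheme of finite type, over any field of
characteristic zero. Such an action need not preserve the bracket. We prove that
$R$ satisfies the Poisson Dixmier--Moeglin equivalence if and only if its
$G$-stable prime Poisson ideals satisfy the equivariant form of the equivalence.
The latter condition is automatic when there are finitely many such ideals, and
for a torus with zero bracket this recovers a theorem of Goodearl.

It follows that the equivalence holds for all Poisson homogeneous spaces and for
all affine Poisson--Hopf algebras, which answers a question of Launois and
Le\'on S\'anchez. Over $\CC$, it holds whenever the action has modality at most
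two, and this bound is sharp. We also show that the theorem becomes false if $G$
is replaced by a finite dimensional Lie algebra of Poisson derivations.
\end{abstract}

\maketitle

\section*{Introduction}

The symplectic leaves of a Poisson variety are in general transcendental. Their
Zariski closures are cut out by the Poisson primitive ideals of the coordinate
ring, and one would like to recognize these ideals without integrating any
vector fields. The Poisson Dixmier--Moeglin equivalence offers two tests for
doing so, but it does not always hold. Goodearl \cite{Go} showed that it is
forced by a sufficiently large torus of symmetries. Here we treat arbitrary
algebraic groups, including Poisson groups, whose actions change the bracket,
and we replace the largeness hypothesis by a necessary and sufficient condition.

Let $R$ be an affine (that is, finitely generated) Poisson algebra over a field
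$k$, and let $\Pspec R$ be its space of prime Poisson ideals. An ideal
$P\in\Pspec R$ is \emph{Poisson primitive} if it is the largest Poisson ideal
inside some maximal ideal. It is \emph{rational} if the Poisson center
$\Cas(\Fract R/P)$ is algebraic over $k$. One always has
\begin{equation}\tag{$*$}\label{easy}
\text{locally closed in }\Pspec R\ \Longrightarrow\ \text{Poisson primitive}\
\Longrightarrow\ \text{rational}.
\end{equation}
This is due to Oh; see \cite[Proposition 1.2]{Go}, where it is proved for any set
of derivations of an affine algebra. The \emph{Poisson Dixmier--Moeglin
equivalence} asserts that the three conditions coincide.

Brown and Gordon \cite{BG} asked whether this is always so over $\CC$. Bell,
Launois, Le\'on S\'anchez and Moosa \cite{BLLM} proved it in Krull dimension at
most three and gave counterexamples in every higher dimension. Goodearl's theorem
\cite[Theorem 4.3]{Go} gives the equivalence when a torus acts rationally by
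Poisson automorphisms with only finitely many stable prime Poisson ideals. This
covers many semiclassical limits of quantum algebras \cite{GL}. Luo, Wang and Wu
\cite[Theorem D]{LWW} allow any algebraic group of Poisson automorphisms,
assuming that $k=\CC$ and that the symplectic leaves or cores form finitely many
orbits. In another direction, Launois and Le\'on S\'anchez \cite{LL} proved the
equivalence for cocommutative affine Poisson--Hopf algebras, and asked whether
cocommutativity can be dropped.

Our setting contains both kinds of symmetry. Let $G$ be a connected Poisson
algebraic group with a Poisson action on $\spec R$. For affine $G$, this means
that the coaction $R\to R\otimes\cO(G)$ is a Poisson homomorphism. The largest
$G$-stable ideal $(P:G)$ inside a prime Poisson ideal $P$ is again prime and
Poisson. We prove that \emph{a rational ideal $P$ is locally closed in $\Pspec R$
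if and only if $(P:G)$ is locally closed among the $G$-stable prime Poisson
ideals} (Theorem \ref{transfer}). From this we deduce our main result, Theorem
\ref{main}: \emph{the Poisson Dixmier--Moeglin equivalence holds if and only if
its $G$-equivariant form does.} The three theorems on symmetry quoted above are
special cases. Letting $G$ act on itself answers the question of Launois and
Le\'on S\'anchez affirmatively (Corollary \ref{hopf}). Since homogeneous spaces
are often not affine, we work with schemes of finite type.

The statement of Theorem \ref{transfer} is modeled on a theorem about
automorphism groups of associative algebras, due to M{\oe}glin--Rentschler,
Vonessen and Lorenz; see \cite[Theorem 1]{Lo}. In our situation, however, $G$
does not act on $\Pspec R$ at all. We proceed by viewing a generic element of $G$
as a solution of a system of differential equations over $\Fract R/(P:G)$. The
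dressing action of the Drinfeld double \cite{STS,LW} splits this system into a
matrix Riccati equation followed by a logarithmic derivative equation, and each
of these can be handled by the methods of Picard--Vessiot theory. The idea of
proving local closedness through a tower of such equations comes from the
``compound isotriviality'' of Bell, Le\'on S\'anchez and Moosa \cite{BLM}, which
is also used in \cite{LL}. We need no model theory.

Sections 1 and 2 concern fields with derivations and involve no Poisson
brackets. Section 3 treats the stratification defined by a Poisson action.
Section 4 contains the main theorem, its consequences, and examples marking its
limits. For all algebras satisfying our criterion, the Poisson primitive spectrum
is a topological quotient of the maximal spectrum. We do not settle whether that
holds for every affine algebra over every field \cite[Question 1.4]{Go}.

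\begin{center}
\emph{The base field $k$ has characteristic zero and is otherwise arbitrary.}
\end{center}

\section{Constrained extensions}

For commuting derivations, the material of this section belongs to Kolchin's
theory of constrained extensions \cite{Ko2}. Our derivations need not commute, so
we include proofs.

Two standard facts will be used. First, a prime ideal minimal over an ideal
stable under a derivation is itself stable \cite[Lemma 1.1(c)]{Go}. The second is
generic freeness: if $A\subseteq B$ are noetherian domains and $B$ is a finitely
generated $A$-algebra, then $B[a^{-1}]$ is a free $A[a^{-1}]$-module for some
nonzero $a\in A$.

\begin{definitions}
Fix a finite set $\Delta$. A \emph{$\Delta$-ring} is a commutative $k$-algebra $A$
on which each $\delta\in\Delta$ acts as a $k$-linear derivation. Extensions and
embeddings of $\Delta$-rings are required to respect these actions. We write
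$A^\Delta$ for the ring of \emph{constants}, the elements killed by $\Delta$. A
nonzero $\Delta$-ring $A$ is \emph{$\Delta$-simple} if its only $\Delta$-stable
ideals, or \emph{$\Delta$-ideals}, are $0$ and $A$. This property passes to
nonzero localizations.

Let $E/K$ be an extension of $\Delta$-fields which is finitely generated as a
field extension. A \emph{model} of $E/K$ is a finitely generated $\Delta$-stable
$K$-subalgebra $A\subseteq E$ with $\Fract A=E$. Models exist: take the algebra
generated by a finite set of field generators, and invert a common denominator of
their first derivatives. The extension $E/K$ is \emph{constrained} if it has a
$\Delta$-simple model. For instance, finite extensions are constrained.

Any two models $A$, $B$ satisfy $A[a^{-1}]=B[b^{-1}]$ for suitable nonzero
$a\in A$ and $b\in B$. So if $E/K$ is constrained, every model becomes
$\Delta$-simple after inverting one element.
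\end{definitions}

\begin{lemma}\label{elem}
{\rm (a)} Let $A$ be a finitely generated domain over a field $K\supseteq k$, and
let $c\in A$ be transcendental over $K$. Then $c-\lambda$ is a nonunit of $A$ for
some $\lambda\in k$.

{\rm (b)} In an extension $E/K$ of $\Delta$-fields, any constant which is
algebraic over $K$ is algebraic over $K^\Delta$.
\end{lemma}

\begin{proof}
(a) Choose a nonzero polynomial $p$ over $K$ such that $A[p(c)^{-1}]$ is free over
$K[c,p(c)^{-1}]$, and choose $\lambda\in k$ with $p(\lambda)\ne0$. Then
$c-\lambda$ is a nonunit in the second ring, hence in the first.

(b) Apply $\delta\in\Delta$ to the monic minimal equation of the constant over
$K$. The result is an equation of lower degree, so $\delta$ kills every
coefficient.
\end{proof}

\begin{lemma}\label{constr}
Let $K$ be a $\Delta$-field.

{\rm (a)} Let $A\supseteq K$ be a $\Delta$-ring which is finitely generated as a
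$K$-algebra, and let $M$ be maximal among its proper $\Delta$-ideals. Then $M$ is
prime, and $\Fract A/M$ is constrained over $K$.

{\rm (b)} If $E/K$ is constrained, then $E^\Delta$ is algebraic over $K^\Delta$.

{\rm (c)} Let $K\subseteq L\subseteq E$ be $\Delta$-fields with $E/K$ finitely
generated. Then $E/K$ is constrained if and only if $E/L$ and $L/K$ are both
constrained.
\end{lemma}

\begin{proof}
(a) A prime minimal over $M$ is a $\Delta$-ideal, and so equals $M$. Thus $A/M$ is
a $\Delta$-simple model.

(b) Let $A$ be a $\Delta$-simple model and $c\in E^\Delta$. The set
$\{a\in A\mid ac\in A\}$ is a nonzero $\Delta$-ideal, so $c\in A$. Hence the field
$E^\Delta$ lies in $A$, and all nonzero constants are units of $A$. By Lemma
\ref{elem}(a), $c$ is algebraic over $K$. Now apply Lemma \ref{elem}(b).

(c) Choose models $A\subseteq B$ of $L/K$ and $E/K$. Then $LB$ is the localization
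of $B$ at $A\setminus\{0\}$, and it is a model of $E/L$.

Suppose that $E/K$ is constrained. After inverting an element of $B$, we may
assume that $B$ is $\Delta$-simple, and then so is $LB$. After inverting an
element of $A$ in both rings, we may assume that $B$ is free over $A$. A nonzero
$\Delta$-ideal $I$ of $A$ satisfies $IB=B$, whence $I=A$.

Conversely, suppose that $L/K$ and $E/L$ are constrained. Inverting first an
element of $A$ and then an element of $B$, we make $A$ and $LB$ both
$\Delta$-simple. A nonzero $\Delta$-ideal $I$ of $B$ generates the unit ideal of
$LB$. Thus $I\cap A\ne0$, and so $1\in I$.
\end{proof}

\begin{lemma}\label{amalg}
Let $E$ and $L$ be $\Delta$-field extensions of $K$. Assume that $E^\Delta$ is
algebraic over $k$ and that $L/K$ is constrained. Then $E$ and $L$ embed over $K$
in a common $\Delta$-field whose constants are algebraic over $k$.
\end{lemma}

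\begin{proof}
Let $A$ be a $\Delta$-simple model of $L/K$. Apply Lemma \ref{constr}(a) to the
$E$-algebra $E\otimes_KA$. This gives a constrained extension $E'/E$ and a
homomorphism $A\to E'$ of $\Delta$-rings over $K$. The homomorphism is injective
since $A$ is $\Delta$-simple, so it extends to $L$. The constants of $E'$ are
algebraic over $k$ by Lemma \ref{constr}(b).
\end{proof}

\section{Vector fields on algebraic groups}

We now show that certain differential equations generate constrained extensions,
provided no transcendental constants appear.

\begin{definitions}
An \emph{algebraic group} is a group scheme $G$ of finite type over $k$. It is
smooth, but need not be affine. Let $\fg$ be the Lie algebra of left invariant
vector fields on $G$, and fix a basis $e_1,\dots,e_n$ of $\fg$. It is also a basis
of the tangent sheaf of $G$.

Let $E$ be a $\Delta$-field and $g\in G(E)$. A function $f$ which is regular near
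the image of $g$ has a value $f(g)\in E$. For a subfield $K\supseteq k$, we write
$K(g)$ for the field generated over $K$ by all such values. For
$\delta\in\Delta$, the map $f\mapsto\delta(f(g))$ is a tangent vector at $g$. So
there are unique $u_1,\dots,u_n\in E$ with
\begin{equation}\label{logder}
\delta(f(g))=\sum_j u_j\,(e_jf)(g)\qquad\text{for all }f.
\end{equation}
The vector $\ell\delta(g)=(u_1,\dots,u_n)$ is the \emph{logarithmic derivative} of
$g$ \cite[Chapter V]{Ko1}.

We need the following property of points $g,t\in G(E)$:
\begin{equation}\label{quot}
\ell\delta(g)=\ell\delta(t)\ \text{ for all }\delta\in\Delta
\quad\Longrightarrow\quad gt^{-1}\in G(E^\Delta).
\end{equation}
To see it, let $\epsilon^2=0$. The ring map $1+\epsilon\delta\colon E\to
E[\epsilon]$ induces a group homomorphism $g\mapsto g_\delta$, and \eqref{logder}
says that $g_\delta=g\cdot(1+\epsilon\sum u_je_j)$. Thus
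$\ell\delta(g)=\ell\delta(t)$ gives $(gt^{-1})_\delta=gt^{-1}$.
\end{definitions}

In the next three results, \emph{$K\subseteq E$ are $\Delta$-fields and $E^\Delta$
is algebraic over $k$.} The first two adapt classical arguments of differential
Galois theory.

\begin{proposition}\label{logprop}
If $g\in G(E)$ and $\ell\delta(g)\in K^n$ for all $\delta\in\Delta$, then $K(g)$
is a constrained extension of $K$.
\end{proposition}

\begin{proof}
By \eqref{logder}, $K(g)$ is $\Delta$-stable. Write
$\ell\delta(g)=(u_{\delta1},\dots,u_{\delta n})$. Take a nonempty affine open
subset $U\subseteq G$, and let $\delta$ act on $K\otimes_k\cO(U)$ as
$\delta\otimes1+\sum_ju_{\delta j}\otimes e_j$. Lemma \ref{constr}(a) yields a
constrained extension $L/K$ and a point $t\in G(L)$ with
$\ell\delta(t)=\ell\delta(g)$ for all $\delta$.

Place $E$ and $L$ in a common $\Delta$-field as in Lemma \ref{amalg}. By
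\eqref{quot}, the point $c=gt^{-1}$ has constant coordinates, which are algebraic
over $k$. So $L(c)$ is a finite $\Delta$-field extension of $L$, and it contains
$K(g)$. Two applications of Lemma \ref{constr}(c) finish the proof.
\end{proof}

\begin{proposition}\label{riccati}
Let $W$ be an $m\times n$ matrix over $E$. Suppose that for each
$\delta\in\Delta$ there are matrices $A_\delta,B_\delta,C_\delta,D_\delta$ over
$K$, of the appropriate sizes, such that
\begin{equation}\label{ric}
\delta(W)=A_\delta+B_\delta W-WC_\delta-WD_\delta W.
\end{equation}
Then the field $K(W)$ generated by the entries of $W$ is a constrained extension
of $K$.
\end{proposition}

\begin{proof}
Clearly $K(W)$ is $\Delta$-stable. Set
\[
M_\delta=\begin{pmatrix}B_\delta&A_\delta\\ D_\delta&C_\delta\end{pmatrix},\qquad
N=\begin{pmatrix}W\\ I_n\end{pmatrix},\qquad
\Lambda_\delta=C_\delta+D_\delta W.
\]
Then \eqref{ric} becomes $\delta(N)=M_\delta N-N\Lambda_\delta$.

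Extend $\Delta$ to $K\otimes_k\cO(GL_{m+n})$ by letting $\delta$ multiply the
generic matrix on the left by $M_\delta$. By Lemma \ref{constr}(a), there are a
constrained extension $L/K$ and a matrix $T\in GL_{m+n}(L)$ with
$\delta(T)=M_\delta T$ for all $\delta$. Place $E$ and $L$ in a common
$\Delta$-field as in Lemma \ref{amalg}.

The matrix $N_1=T^{-1}N$ has rank $n$ and satisfies
$\delta(N_1)=-N_1\Lambda_\delta$. Choose $n$ of its rows forming an invertible
matrix $N_0$. Then $\delta(N_0)=-N_0\Lambda_\delta$, so $\Gamma=N_1N_0^{-1}$ has
constant entries. Hence $L(\Gamma)$ is finite over $L$. The two blocks of
$T\Gamma=NN_0^{-1}$ are $WN_0^{-1}$ and $N_0^{-1}$, and therefore
$K(W)\subseteq L(\Gamma)$. Lemma \ref{constr}(c) again finishes the proof.
\end{proof}

\begin{theorem}\label{twostep}
Let $\fd$ be a finite dimensional Lie algebra of vector fields on $G$ containing
$\fg$. Let $g\in G(E)$, and suppose that for each $\delta\in\Delta$ there are
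finitely many $b_i\in K$ and $\eta_i\in\fd$ such that
\begin{equation}\label{dequ}
\delta(f(g))=\sum_i b_i\,(\eta_if)(g)\qquad\text{for all }f.
\end{equation}
Then $K(g)$ is a constrained extension of $K$.
\end{theorem}

\begin{proof}
Let $e_1,\dots,e_n,v_1,\dots,v_m$ span $\fd$, and arrange these fields in columns
$\mathbf e$ and $\mathbf v$. Then $\mathbf v=W\mathbf e$ for an $m\times n$ matrix
$W$ of regular functions on $G$. Given $\eta\in\fd$, there are matrices $A,B,C,D$
over $k$ with
\[
[\eta,\mathbf v]=A\mathbf e+B\mathbf v,\qquad
[\eta,\mathbf e]=C\mathbf e+D\mathbf v.
\]
On the other hand, $[\eta,\mathbf v]=\eta(W)\mathbf e+W[\eta,\mathbf e]$.
Comparing coefficients of $\mathbf e$ gives
\[
\eta(W)=A+BW-WC-WDW.
\]
By \eqref{dequ}, the matrix $W(g)$ therefore satisfies equations of the form
\eqref{ric} over $K$. So $L=K(W(g))$ is constrained over $K$, by Proposition
\ref{riccati}.

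Substituting $\mathbf v=W\mathbf e$ into \eqref{dequ} shows that
$\ell\delta(g)\in L^n$ for all $\delta$. By Proposition \ref{logprop}, the field
$K(g)=L(g)$ is constrained over $L$. It is then constrained over $K$ by Lemma
\ref{constr}(c).
\end{proof}

The case $K=k$ already gives a Dixmier--Moeglin equivalence. We use the
terminology of \cite[Section 1]{Go}, which is that of the Introduction with the
Hamiltonian derivations replaced by a given set of derivations.

\begin{corollary}\label{diffhopf}
Let $G$ be affine, let $\fd$ be as in Theorem {\rm\ref{twostep}}, and let $\Delta$
be any subset of $\fd$. Then the locally closed, the $\Delta$-primitive and the
$\Delta$-rational prime $\Delta$-ideals of $\cO(G)$ coincide.
\end{corollary}

\begin{proof}
We may replace $\Delta$ by a basis of its span. Let $P$ be $\Delta$-rational.
Apply Theorem \ref{twostep} to $K=k$, to $E=\Fract\cO(G)/P$, and to the
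tautological point of $G(E)$. It shows that $\cO(G)/P$ becomes $\Delta$-simple
after inverting one element, so $P$ is locally closed. The other implications
are \cite[Proposition 1.2]{Go}.
\end{proof}

\section{Stratification}

\begin{definitions}
A \emph{Poisson scheme} is a separated $k$-scheme $X$ of finite type with a
Poisson bracket on its structure sheaf. A point $y\in X$ is a \emph{Poisson point}
if the maximal ideal of $\cO_{X,y}$ is a Poisson ideal. Equivalently, the closure
$Y$ of $y$, with its reduced structure, is a Poisson subscheme. Closures of points
will be denoted by the matching capital letters. The Poisson points form a
subspace $\Pspec X$ of $X$, which is $\Pspec R$ when $X=\spec R$. A Poisson point
$y$ is \emph{rational} if $\Cas k(Y)$ is algebraic over $k$. Note that a point $y$
of a subset $T\subseteq X$ is locally closed in $T$ exactly when some open subset
of $Y$ meets $T$ in $\{y\}$.

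A \emph{Poisson algebraic group} is an algebraic group $G$ with a Poisson bracket
for which multiplication $G\times G\to G$ is a Poisson morphism. A right action
$\mu\colon X\times G\to X$ is a \emph{Poisson action} if $\mu$ is a Poisson
morphism. When the bracket on $G$ is zero, this says that $G$ acts by Poisson
automorphisms.

Let $\pi$ be the Poisson bivector of $G$. For a $1$-form $\alpha$, write
$\pi^\sharp\alpha=\pi(\alpha,-)$, so that $\pi^\sharp(df)=\{f,-\}$. Let
$\theta_1,\dots,\theta_n$ be the left invariant $1$-forms dual to
$e_1,\dots,e_n$. The \emph{dressing fields} are $v_i=\pi^\sharp\theta_i$. Thus
\begin{equation}\label{dress}
\{f,-\}=\sum_ie_i(f)\,v_i
\end{equation}
for local functions $f$ on $G$.
\end{definitions}

The next lemma is well known. It reflects the infinitesimal action of the
Drinfeld double on $G$ \cite{STS,LW}. We give a proof valid over $k$.

\begin{lemma}\label{double}
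For a Poisson algebraic group $G$, the $k$-span $\fd$ of
$e_1,\dots,e_n,v_1,\dots,v_n$ is a Lie algebra of vector fields.
\end{lemma}

\begin{proof}
Since multiplication is Poisson, $\pi(gh)=g\cdot\pi(h)+\pi(g)\cdot h$, where dots
denote translations. For fixed $h$, the bivector field
$g\mapsto\pi(gh)\cdot h^{-1}-\pi(g)$ is therefore left invariant. Taking
$h=1+\epsilon e_l$, we see that the Lie derivative $\gamma_l=L_{e_l}\pi$ is left
invariant. So is $L_{e_l}\theta_i$. Hence
\[
[e_l,v_i]=\gamma_l^\sharp\theta_i+\pi^\sharp(L_{e_l}\theta_i)\in\fd.
\]

Next, all local $1$-forms $\alpha$, $\beta$ satisfy
\[
[\pi^\sharp\alpha,\pi^\sharp\beta]=\sum_l\Bigl(\gamma_l(\alpha,\beta)
+(\pi^\sharp\alpha)\bigl(\beta(e_l)\bigr)
-(\pi^\sharp\beta)\bigl(\alpha(e_l)\bigr)\Bigr)v_l .
\]
Indeed, for $\alpha=df$ and $\beta=dh$ the coefficient of $v_l$ is $e_l\{f,h\}$, and
the formula follows from \eqref{dress} and the Jacobi identity. Replacing $\beta$
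by $u\beta$, for a function $u$, multiplies each side by $u$ and adds
$(\pi^\sharp\alpha)(u)\,\pi^\sharp\beta$. Both sides are biadditive and
antisymmetric, so the formula holds in general. It gives
$[v_i,v_j]=\sum_l\gamma_l(\theta_i,\theta_j)v_l$, and these coefficients lie in $k$
by left invariance.
\end{proof}

\emph{For the rest of this section, $G$ is a connected Poisson algebraic group,
and $\mu$ is a Poisson action of $G$ on a Poisson scheme $X$.}

\begin{definitions}
Let $\GPspec X$ be the subspace of Poisson points $z$ whose closure $Z$ is
$G$-stable. Such a point is \emph{$G$-rational} if the field $(\Cas k(Z))^G$ is
algebraic over $k$. Since $G$ is connected, a rational function on $Z$ is
$G$-invariant exactly when it is killed by $\fg$.

Let $y\in\Pspec X$. Since $G$ is geometrically integral, $Y\times G$ is integral.
Let $Z$ be the closure of $\mu(Y\times G)$. It is the smallest $G$-stable closed
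subvariety containing $Y$. Its ideal sheaf is the kernel of the Poisson
homomorphism $\cO_X\to\mu_*\cO_{Y\times G}$, so its generic point lies in
$\GPspec X$. We denote this point by $(y:G)$. The \emph{stratum} of a point
$z\in\GPspec X$ is
\[
\Pspec_zX=\{y\in\Pspec X\mid (y:G)=z\}.
\]
It contains $z$, and the strata partition $\Pspec X$.

Fix $z\in\GPspec X$. Put $F=k(Z)$, and choose a nonempty affine open subset
$\spec S\subseteq Z$ and $k$-algebra generators $a_1,\dots,a_d$ of $S$. For
$y\in\Pspec_zX$, put $E=k(Y\times G)$, with the product bracket. The two
projections and $\mu$ identify $k(Y)$, $k(G)$ and $F$ with Poisson subfields of
$E$. The second projection defines a point $g\in G(E)$. The fields $e_l$ act on
$E$ through the factor $G$. They preserve $F$, on which they give the
infinitesimal action of $G$ on $Z$. Hence $F\subseteq E$ is an extension of
$\Delta$-fields for
\[
\Delta=\bigl\{e_1,\dots,e_n,\ \{a_1,-\},\dots,\{a_d,-\}\bigr\}.
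\]
The $\Delta$-field $F$ does not depend on $y$, and $F^\Delta=(\Cas F)^G$.
\end{definitions}

\begin{proposition}\label{key}
In this notation, $E=F(g)$ and $E^\Delta=\Cas k(Y)$. If $y$ is rational, then $E$
is a constrained extension of $F$.
\end{proposition}

\begin{proof}
The map $(\mu,\pr_2)$ is an automorphism of $X\times G$, so it restricts to a
closed immersion $Y\times G\to Z\times G$. Therefore $F$ and $k(G)$ generate $E$;
that is, $E=F(g)$.

An element of $\Cas k(Y)$ is killed by the $e_l$ and Poisson commutes with both
$k(Y)$ and $k(G)$, so it lies in $E^\Delta$. Conversely, let $c\in E^\Delta$. The
$e_l$ form an $E$-basis of $\Der_{k(Y)}E$, and $k(Y)$ is algebraically closed in
$E$. Hence $c\in k(Y)$, and so $\{c,-\}$ vanishes on $k(G)$. It also vanishes on
the $a_j$, hence on $F$. Thus it vanishes on $E$, and $c\in\Cas k(Y)$.

For $a\in E$ and $f\in k(G)$ we have
\begin{equation}\label{ham}
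\{a,f\}=\sum_ie_i(a)\,v_i(f).
\end{equation}
This is because both sides are derivations in $a$ which vanish on $k(Y)$ and, by
\eqref{dress}, agree on $k(G)$. For $a=a_j$, the coefficients $e_i(a_j)$ lie in
$F$. So $g$ satisfies \eqref{dequ} over $K=F$, with the Lie algebra $\fd$ of Lemma
\ref{double}. If $y$ is rational, then $E^\Delta$ is algebraic over $k$ and
Theorem \ref{twostep} applies.
\end{proof}

\begin{theorem}\label{transfer}
Let $z\in\GPspec X$ and $y\in\Pspec_zX$.

{\rm (a)} The point $y$ is rational if and only if $y$ is locally closed in
$\Pspec_zX$ and $z$ is $G$-rational.

{\rm (b)} The point $y$ is locally closed in $\Pspec X$ if and only if $y$ is
locally closed in $\Pspec_zX$ and $z$ is locally closed in $\GPspec X$.

{\rm (c)} If $z$ is $G$-rational, then $\Pspec_zX$ contains a rational point.

\noindent In particular, a rational point $y$ is locally closed in $\Pspec X$ if
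and only if $(y:G)$ is locally closed in $\GPspec X$.
\end{theorem}

\begin{proof}
(a) Consider a nonempty affine open subset $V=\spec A$ of $Y\times G$ with
$\mu(V)\subseteq\spec S$. Then $S\subseteq A\subseteq E$, and $A$ is
$\Delta$-stable. The localization $FA$ of $A$ at $S\setminus\{0\}$ is a model of
$E/F$.

Suppose that $y$ is rational. Then $z$ is $G$-rational, because
$F^\Delta\subseteq E^\Delta=\Cas k(Y)$. By Proposition \ref{key}, we may shrink $V$
so that $FA$ is $\Delta$-simple. Projections are open maps, so $Y_0=\pr_1(V)$ is
open in $Y$. Let $y'\in Y_0\cap\Pspec_zX$. The integral subscheme $Y'\times G$
meets $V$, and its ideal is Poisson and stable under the $e_l$. It therefore
defines a prime $\Delta$-ideal $Q$ of $A$. Since $Y'\times G$ dominates $Z$, we
have $Q\cap S=0$. So $Q$ generates a proper $\Delta$-ideal of $FA$, which forces
$Q=0$. Thus $y'=y$, and $y$ is locally closed in its stratum.

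Conversely, suppose that $z$ is $G$-rational and that an open subset
$Y_0\subseteq Y$ meets $\Pspec_zX$ in $\{y\}$. Assume that some $c\in\Cas k(Y)$ is
transcendental over $k$. Shrink $Y_0$ so that it is affine and $c$ is regular on
it, and take $V\subseteq Y_0\times G$. Since $c\in E^\Delta$ and $F^\Delta$ is
algebraic over $k$, Lemma \ref{elem}(b) shows that $c$ is transcendental over $F$.
By Lemma \ref{elem}(a), $c-\lambda$ is a nonunit of $FA$ for some $\lambda\in k$.
So $c-\lambda$ vanishes at a point $p\in V$ with $\mu(p)=z$.

Let $y'$ be the generic point of a component, containing $\pr_1(p)$, of the zero
set of $c-\lambda$ in $Y_0$. The element $c-\lambda$ generates a nonzero Poisson
ideal of $\cO(Y_0)$, so $y'$ is a Poisson point different from $y$. Since
$p\in Y'\times G$, we have $(y':G)=z$. This contradicts the choice of $Y_0$.

(b) Suppose that an open subset $Y_0\subseteq Y$ meets $\Pspec X$ in $\{y\}$. Then
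$y$ is certainly locally closed in its stratum. By Chevalley's theorem,
$\mu(Y_0\times G)$ contains a nonempty open subset $Z_0$ of $Z$. Let
$z'\in Z_0\cap\GPspec X$. Since $Z'$ is $G$-stable and meets $\mu(Y_0\times G)$, it
meets $Y_0$. The closed subset $Y_0\cap Z'$ of $Y_0$ is defined by a Poisson
ideal, so the generic points of its components are Poisson points. Hence
$y\in Z'$. This gives $Z\subseteq Z'$, and so $z'=z$.

Conversely, suppose that open subsets $Y_0\subseteq Y$ and $Z_0\subseteq Z$ satisfy
$Y_0\cap\Pspec_zX=\{y\}$ and $Z_0\cap\GPspec X=\{z\}$. The set
\[
Y_1=\pr_1\bigl((Y_0\times G)\cap\mu^{-1}(Z_0)\bigr)
\]
is nonempty and open in $Y$. If $y'\in Y_1$ is a Poisson point, then
$\mu(Y'\times G)$ meets $Z_0$, so $(y':G)\in Z_0$. Hence $(y':G)=z$, and then
$y'=y$.

(c) Choose a point of $\Pspec_zX$ whose closure has least dimension. It is closed
in the stratum, hence rational by (a).
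\end{proof}

When the action preserves the bracket, more is true. The following theorem is a
Poisson counterpart of results on associative algebras in \cite{Lo}. For tori,
compare \cite[Theorems 4.3 and 4.4(b)]{Go}.

\begin{theorem}\label{zero}
Assume that the bracket on $G$ is zero, and let $z\in\GPspec X$ be $G$-rational.
Then the rational points of $\Pspec_zX$ are exactly the closed points of this
stratum. If $k$ is algebraically closed, they form a single $G(k)$-orbit.
\end{theorem}

\begin{proof}
Let $y_1,y_2\in\Pspec_zX$ be rational, with associated fields $E_i\supseteq F$ and
points $g_i\in G(E_i)$. By Proposition \ref{key} and Lemma \ref{amalg}, $E_1$ and
$E_2$ embed over $F$ in a $\Delta$-field $E'$ whose constants are algebraic over
$k$. Regard the $y_i$ as elements of $X(E')$. Then $y_1g_1=y_2g_2$, since both are
the morphism $\spec E'\to\spec F\to X$.

The dressing fields are zero, so by \eqref{ham} each $\{a_j,-\}$ kills the
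coordinates of $g_1$ and $g_2$. For $\delta=e_l$, both logarithmic derivatives
equal the $l$th unit vector. By \eqref{quot}, $c=g_1g_2^{-1}$ lies in $G(k')$ for a
finite extension $k'\subseteq E'$ of $k$. From $y_2=y_1c$ we get
$k'(y_1)=k'(y_2)$, and so $\dim Y_1=\dim Y_2$. If $k$ is algebraically closed, we
get $Y_2=Y_1c$ with $c\in G(k)$. Since $G(k)$ preserves strata and rationality,
this proves the last assertion.

Closed points of the stratum are rational by Theorem \ref{transfer}(a). If
$y\in\Pspec_zX$ is rational, then $Y$ contains a closed point $y'$ of the stratum.
We have just seen that $\dim Y'=\dim Y$, so $y'=y$.
\end{proof}

\section{The Poisson Dixmier--Moeglin equivalence}

\begin{definitions}
A Poisson scheme $X$ satisfies the \emph{Poisson Dixmier--Moeglin equivalence} if
$\cO(U)$ does for every affine open subset $U\subseteq X$. Rationality and local
closedness of a Poisson point can both be tested in any open neighborhood. By
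\eqref{easy}, the equivalence therefore says exactly that every rational point
is locally closed in $\Pspec X$. In particular, it has its usual meaning when $X$
is affine.

For $X=\spec R$, the points of $\GPspec X$ are the $G$-stable prime Poisson ideals
of $R$. We write $\Pspec_JR$ for the stratum of such an ideal $J$, and $\Pprim R$
for the space of Poisson primitive ideals.
\end{definitions}

Here is the main theorem.

\begin{theorem}\label{main}
Let $G$ be a connected Poisson algebraic group with a Poisson action on a Poisson
scheme $X$. The following conditions are equivalent:

{\rm (a)} $X$ satisfies the Poisson Dixmier--Moeglin equivalence.

{\rm (b)} Every $G$-rational point of $\GPspec X$ is locally closed in $\GPspec X$.

\noindent If these conditions hold and $X=\spec R$, then $\Pprim R$ is a
topological quotient of $\max R$, under the map sending a maximal ideal to the
largest Poisson ideal it contains.
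\end{theorem}

\begin{proof}
We use Theorem \ref{transfer}. Assume (b), and let $y$ be rational. Then $(y:G)$ is
$G$-rational, hence locally closed, and so $y$ is locally closed.

Assume (a), and let $z$ be $G$-rational. Its stratum contains a rational point
$y$. This point is locally closed, and therefore so is $z$.

The last statement follows from \cite[Theorem 1.5]{Go}, which gives the
conclusion for any affine $R$ whose Poisson primitive ideals are locally closed.
\end{proof}

\begin{theorem}\label{finite}
Let $R$ be an affine Poisson $k$-algebra, and let $G$ be a connected Poisson
algebraic group with a Poisson action on $\spec R$. Assume that only finitely many
prime Poisson ideals of $R$ are $G$-stable. For $P\in\Pspec R$ and $J=(P:G)$, the
following conditions are equivalent:

{\rm (a)} $P$ is locally closed in $\Pspec R$.

{\rm (b)} $P$ is Poisson primitive.

{\rm (c)} $P$ is rational.

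{\rm (d)} $P$ is locally closed in $\Pspec_JR$.

\noindent If the bracket on $G$ is zero, they are also equivalent to:

{\rm (e)} $P$ is maximal in $\Pspec_JR$.

\noindent If in addition $k$ is algebraically closed, then $G(k)$ acts
transitively on the Poisson primitive ideals in each stratum.
\end{theorem}

\begin{proof}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are \eqref{easy}, and
(c)$\Rightarrow$(d) is in Theorem \ref{transfer}(a). Every point of a finite $T_0$
space is locally closed, so (d)$\Rightarrow$(a) follows from Theorem
\ref{transfer}(b).

A maximal element of $\Pspec_JR$ satisfies (d), hence (c). So $J$ is $G$-rational,
and Theorem \ref{zero} gives the remaining statements.
\end{proof}

A rational action of $(k^\times)^r$ on $R$ by Poisson automorphisms is the same as
a Poisson action of $\mathbb G_m^r$, with zero bracket, on $\spec R$. Thus Theorem
\ref{finite} contains \cite[Theorems 4.3 and 4.4(b)]{Go}.

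For the next result, recall that an affine \emph{Poisson--Hopf algebra} is an
affine Poisson algebra with a Hopf algebra structure whose coproduct is a Poisson
homomorphism. Equivalently, it is the coordinate ring of an affine Poisson
algebraic group. A \emph{Poisson homogeneous space} is a Poisson scheme with a
Poisson action which is transitive on $\bar k$-points.

\begin{corollary}\label{hopf}
Let $G$ be a Poisson algebraic group, not necessarily connected, with a Poisson
action on a Poisson scheme $X$. If $X$ has only finitely many reduced $G$-stable
closed Poisson subschemes, then $X$ satisfies the Poisson Dixmier--Moeglin
equivalence. In particular, the equivalence holds for

{\rm (a)} every Poisson scheme admitting a Poisson action with finitely many
orbits on $\bar k$-points, and so for every Poisson homogeneous space;

{\rm (b)} every affine Poisson--Hopf algebra.
\end{corollary}

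\begin{proof}
The identity component $G^\circ$ is open in $G$, so it is a Poisson algebraic group
and its action is Poisson. Let $Z$ be a $G^\circ$-stable integral closed Poisson
subscheme. The closure $Z^+$ of $\mu(Z\times G)$ is a reduced $G$-stable Poisson
subscheme, by the argument used to define $(y:G)$. Over $\bar k$, it is a finite
union of translates of $Z$. So $\dim Z^+=\dim Z$, and $Z$ is an irreducible
component of $Z^+$. Hence there are only finitely many such $Z$, and Theorem
\ref{main} applies to $G^\circ$.

Part (a) follows at once. For (b), let $G$ act on itself by right translation.
\end{proof}

Part (b) removes the cocommutativity hypothesis from \cite[Theorem 1]{LL}. The
corollary also contains \cite[Theorem D]{LWW}, because a $G$-stable closed Poisson
subset is a union of $G$-orbits of symplectic cores.

Theorem \ref{main} also applies when $\GPspec X$ is infinite. The \emph{modality}
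of an action is the maximum, over the irreducible $G$-stable subvarieties $Z$, of
the codimension in $Z$ of a general orbit. We use the following Jouanolou-type
theorem of \cite{BLLM}: \emph{if a complex affine domain $S$ carries a finite set
$\Delta$ of derivations with $(\Fract S)^\Delta=\CC$, then $S$ has only finitely
many prime $\Delta$-ideals of height one.}

\begin{corollary}\label{modality}
Let $k=\CC$. If a Poisson scheme $X$ admits a Poisson action of modality at most
two by a connected Poisson algebraic group $G$, then $X$ satisfies the Poisson
Dixmier--Moeglin equivalence.
\end{corollary}

\begin{proof}
Let $z\in\GPspec X$ be $G$-rational, and take $F$, $S$, $\Delta$ as in Section 3, so
that $F^\Delta=\CC$. Let $r$ and $s$ be the codimensions in $\Der_\CC F$ of the
$F$-spans of $\Delta$ and of $\fg$, respectively. Then $s$ is the codimension of a
general orbit in $Z$, so $r\le s\le2$. By Rosenlicht's theorem \cite{Ro}, $s$ is
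also the transcendence degree of $F^G$. If $r=s$, then $F^G=F^\Delta=\CC$ and $s=0$.
In every case, therefore, $r\le1$.

After inverting an element of $S$, we may assume that $\spec S$ is smooth and that
$\Delta$ spans a subspace of codimension $r$ in each of its tangent spaces. The
subvariety defined by a prime $\Delta$-ideal is tangent to these subspaces, so it
has codimension at most one. By the theorem just quoted, $S$ has only finitely
many prime $\Delta$-ideals. Hence $\spec S$ contains only finitely many points of
$\GPspec X$, and $z$ is locally closed. Now apply Theorem \ref{main}.
\end{proof}

We finish with one application and three examples showing where the results stop.

\begin{example}
Give $\cO(M_n)$ any Poisson bracket for which matrix multiplication is a Poisson
morphism. Then $GL_n$ is a Poisson algebraic group. The rule $x\cdot(g,h)=gxh$
defines a Poisson action of $GL_n^{\mathrm{op}}\times GL_n$ on $M_n$, with one orbit
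for each rank. By Corollary \ref{hopf}, $\cO(M_n)$ satisfies the Poisson
Dixmier--Moeglin equivalence. The standard bracket was treated in
\cite[Examples 4.7 and 4.10]{Go}. The present argument needs no invariance under
a torus and no information about the symplectic leaves.
\end{example}

\begin{example}
Condition (e) of Theorem \ref{finite} does need the bracket on $G$ to be zero. Let
$R=k[a,b]$ with $\{a,b\}=b$. This is a Poisson--Hopf algebra in which $a$ and $b$
are primitive elements. For the translation action, all of $\Pspec R$ is a single
stratum. The zero ideal is locally closed, since $R[b^{-1}]$ has no proper nonzero
Poisson ideals. It is not maximal in the stratum, since $bR$ is a prime Poisson
ideal.
\end{example}

\begin{example}\label{three}
The bound in Corollary \ref{modality} is sharp. Given a derivation $\delta$ of a
commutative algebra $A$, extend it to $A[s]$ by $\delta(s)=0$ and set
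\begin{equation}\label{ore}
\{f,h\}=\partial_s(f)\,\delta(h)-\delta(f)\,\partial_s(h).
\end{equation}
This is a Poisson bracket. In \cite[Sections 4 and 5]{BLLM}, a complex affine
domain $A$ of dimension three and a derivation $\delta$ are constructed for which
$A[s]$ fails the Poisson Dixmier--Moeglin equivalence. The additive group acts on
$A[s]$ by translating $s$. This action preserves the bracket and has modality
three.
\end{example}

\begin{example}\label{lie}
A \emph{Poisson derivation} is a derivation of both the product and the bracket.
One might hope to replace the group in Theorem \ref{finite} by a finite
dimensional Lie algebra of Poisson derivations. This is impossible:

\smallskip
\emph{There is a complex affine Poisson domain $R$, with a Lie algebra
$\fa\cong\fsl_2\times\fsl_2$ of Poisson derivations, such that $0$ and $R$ are the
only $\fa$-stable Poisson ideals, while $0$ is Poisson primitive but not locally
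closed.}
\smallskip

The construction uses modular correspondences, in the spirit of Freitag and
Scanlon \cite{FS}. On $\CC[x_2,x_4,x_6][(x_4^3-x_6^2)^{-1}]$, write
$\partial_i=\partial/\partial x_i$ and put
\[
D=\frac{x_2^2-x_4}{12}\,\partial_2+\frac{x_2x_4-x_6}{3}\,\partial_4
+\frac{x_2x_6-x_4^2}{2}\,\partial_6,\qquad
H=\sum_i ix_i\partial_i,\qquad N=12\,\partial_2 .
\]
Then $[H,D]=2D$, $[H,N]=-2N$ and $[N,D]=H$. The coefficient matrix of $N,H,D$ has
determinant $-24(x_4^3-x_6^2)$, so these derivations form a basis of the module of
all derivations.

Let $A$ be obtained from the tensor product of two copies of this ring by
adjoining a variable $t$. Primes will mark the second copy. Set
$\delta=\partial_t+D+D'$, and let $R=A[s]$ with the bracket \eqref{ore}. The
derivations
\[
D,\qquad H+2tD,\qquad N+tH+t^2D
\]
and their primed versions span a Lie algebra $\fa\cong\fsl_2\times\fsl_2$. They
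commute with $\delta$ and $\partial_s$, so they are Poisson derivations. Together
with $\{s,-\}=\delta$ and $\{t,-\}=-\partial_s$, they generate $\Der_\CC R$ as an
$R$-module. Since $R$ is a localized polynomial ring, its only $\fa$-stable Poisson
ideals are $0$ and $R$.

We use the following classical facts about the normalized Eisenstein series
$E_2,E_4,E_6$; see \cite{Za}. They are algebraically independent over $\CC$. The
operator $q\,d/dq$ acts on them by the formulas defining $D$. The function
$E_4^3-E_6^2$ has no zeros in $0<|q|<1$. Finally, if
$j=1728E_4^3/(E_4^3-E_6^2)$, then $j(q)$ and $j(q^m)$ are algebraically dependent
for each positive integer $m$.

For real $\lambda>0$, define a homomorphism $\phi_\lambda$ from $A$ to the ring of
holomorphic functions on the half-plane $\operatorname{Re}t<0$ by
\[
t\mapsto t,\qquad x_i\mapsto E_i(e^t),\qquad
x_i'\mapsto\lambda^{i/2}E_i(e^{\lambda t}).
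\]
It carries $\delta$ to $d/dt$, so its kernel $P_\lambda$ is a prime $\delta$-ideal.
The dependence of $j(q)$ and $j(q^m)$ shows that $P_m\ne0$ for all positive
integers $m$.

Let $f$ be a nonzero polynomial in $t$, the $x_i$ and the $x_i'$. Expand
\[
f\bigl(t,\,E_i(q_1),\,\lambda^{i/2}E_i(q_2)\bigr)
=\sum_{a,b\ge0}f_{ab}(t,\lambda)\,q_1^aq_2^b ,
\]
where the $f_{ab}$ are polynomials of bounded degree. For each fixed $\lambda>0$,
algebraic independence shows that some $f_{ab}(t,\lambda)$ is a nonzero polynomial
in $t$. If $\phi_\lambda(f)=0$, then
\begin{equation}\label{coeff}
\sum_{a+\lambda b=\rho}f_{ab}(t,\lambda)=0\qquad\text{for every real }\rho.
\end{equation}
Otherwise, the least $\rho$ for which the sum is nonzero would give a dominant
term of $\phi_\lambda(f)$ as $t\to-\infty$.

If $\lambda$ is irrational, each sum in \eqref{coeff} has at most one term, so
$P_\lambda=0$. By Taylor expansion, the maximal ideal
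$M=\{h\in A\mid\phi_\lambda(h)(-1)=0\}$ then contains no nonzero $\delta$-ideal. A
Poisson ideal of $R$ is stable under $\partial_s$, so it is generated by its
intersection with $A$, which is a $\delta$-ideal. Hence $MR+sR$ contains no nonzero
Poisson ideal, and $0$ is Poisson primitive.

Now, among the pairs with $f_{ab}\ne0$, choose $b$ least and then $a$ least. For
$\lambda=m>a$ and $\rho=a+mb$, the sum in \eqref{coeff} reduces to $f_{ab}(t,m)$,
which is nonzero for large $m$. Thus $f\notin P_m$ for large $m$, and so
$\bigcap_mP_m=0$. The ideals $P_mR$ are therefore nonzero prime Poisson ideals with
zero intersection, and $0$ is not locally closed in $\Pspec R$.
\end{example}

\end{document}
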